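\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Lie brackets and the minimax rate for the invariant density of a hypoelliptic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for estimating, at a point, the invariant density of a degenerate diffusion observed continuously on $[0,T]$. The diffusion is built on arbitrary vector fields satisfying H\"ormander's condition, and its coefficients along the noise are unknown. The density has anisotropic H\"older smoothness $(\beta_1,\dots,\beta_d)$ with $\beta_i\ge2$. The exponent $\gamma$ of the quadratic risk is given by a finite optimisation over the Lie brackets of the fields of the equation together with the coordinate fields. The upper bound holds at every point. The lower bound holds at every point for the usual degenerate models, and on an open dense set in general. The risk is of exact order $T^{-\gamma}$ or $(\log T/T)^\gamma$, except in one critical configuration where we only bound the power of the logarithm. The known elliptic rates appear as a special case. For the kinetic Langevin equation we obtain the rates in every dimension, and we prove that product kernel estimators can miss them by a power of $T$.
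\end{abstract}

\section{Introduction}

This paper concerns the estimation of the invariant density $\pi$ of a diffusion with degenerate noise. We observe on $[0,T]$ a stationary $\R^d$-valued solution $X$ of
\begin{equation}\label{model}
dX_t=V_0(X_t)\,dt+\sum_{j=1}^m V_j(X_t)\circ dY^j_t,\qquad dY_t=b(X_t)\,dt+a(X_t)\,dW_t,
\end{equation}
where $W$ is an $m$-dimensional Brownian motion. The vector fields $V_0,\dots,V_m$ are known and satisfy H\"ormander's condition. The drift $b$ and the invertible matrix $a$ are unknown. Taking $V_j=\partial_j$ and $m=d$ gives the general elliptic diffusion. Taking $V_j=\partial_j$ and $m<d$ gives the systems in which noise enters only some of the equations, such as Langevin dynamics, chains of oscillators and stochastic neuron models. Taking $V_0=0$ gives sub-Riemannian diffusions.

The elliptic case is well understood. In dimension one the rate is parametric \cite{Kut}. In higher dimension, Dalalyan and Rei\ss\ \cite{DR} and Strauch \cite{Str} found that kernel estimators converge faster than for independent data. Amorino and Gloter \cite{AG} then identified the pointwise minimax risk over anisotropic H\"older classes. For $d\ge3$ and $\beta_1\le\dots\le\beta_d$, it is of order
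\begin{equation}\label{elliptic}
\Big(\frac{\log T}{T}\Big)^{\frac{2\bar\beta_3}{2\bar\beta_3+d-2}}\ \text{ if }\beta_2<\beta_3,\qquad
\Big(\frac1T\Big)^{\frac{2\bar\beta_3}{2\bar\beta_3+d-2}}\ \text{ if }\beta_2=\beta_3,
\end{equation}
where $\bar\beta_3$ is the harmonic mean of $\beta_3,\dots,\beta_d$. Related work deals with jumps \cite{Am,DST}, discrete or noisy data \cite{AG2,MS} and fractional noise \cite{ANPS}.

For degenerate noise, the literature concentrates on the kinetic equation, which was studied from discrete data in \cite{CLP,CPS}. Delattre, Gloter and Yoshida \cite{DGY} treated a continuous record with one position and one velocity. They obtained upper and lower bounds that agree up to logarithms, and found that the rate depends on the point. Dexheimer and Strauch \cite{DS} proved sup-norm upper bounds for product kernels in higher dimension. These results rest on transition density estimates for a particular equation. We know of no published minimax rate for this problem when the diffusion is degenerate and $d\ge3$, and of no rule that predicts the rate from the equation.

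We give such a rule. Add the coordinate fields $\partial_i$ to the fields of the equation. For $s>0$, assign the weights
\[
\partial_i:\ 1/\beta_i,\qquad V_1,\dots,V_m:\ s,\qquad V_0:\ s+\min(s,1/\beta_*),
\]
where $\beta_*$ is the lowest smoothness among the coordinates on which the noise acts. The weight of an iterated Lie bracket is the sum of the weights of its entries. Let $Q(s)$ be the least total weight of $d$ brackets that form a basis at the point $x_0$, and put
\begin{equation}\label{nu}
\nu=\max_{s>0}\,\big(Q(s)-2s\big),\qquad \gamma=\frac2{2+\nu}.
\end{equation}
Theorems \ref{upper} and \ref{lower} show that the minimax quadratic risk for $\pi(x_0)$ is $T^{-\gamma}$ up to logarithms. There is no logarithm exactly when the maximum in \eqref{nu} is attained at a single point. The formula gives back \eqref{elliptic} and the exponents of \cite{DGY}, and for the latter it removes the logarithmic gap.

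The formula involves \emph{mixed} brackets, which contain both a coordinate field and a field of the equation. They express that smoothness in one direction is transferred by the dynamics to another direction, as in the regularity theory of kinetic equations \cite{Bou}. An optimal estimator has to use this transfer. Proposition \ref{product} shows that product kernels, which are optimal in \cite{AG}, lose a power of $T$ for the kinetic equation at zero velocity when the density is much smoother in velocity than in position.

Our proofs use no transition density estimate. We bound the variance by a negative Sobolev norm of the kernel, following the resolvent method of Kipnis and Varadhan \cite{KV,KLO}. We then construct the kernel scale by scale in privileged coordinates, a standard tool of sub-Riemannian geometry \cite{NSW,BS,Bel}; balls with several independent radii appear in \cite{TW}. The main step, Lemma \ref{ideal}, splits the difference between two consecutive kernels into a part with small bias and a part with small variance. It relies on a classical argument about locally nilpotent operators \cite[Chapter 3]{Kac}. For the lower bound we prescribe the density and solve for the drift, as in \cite{DGY,Am,AG}. The logarithm comes from a superposition of bumps, which adapts the logarithmic bump of \cite{AG}.

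Section \ref{s:model} sets out the assumptions. Sections \ref{s:upper} and \ref{s:lower} state the upper and lower bounds, and Section \ref{s:ex} makes them explicit in examples. The proofs occupy Sections \ref{s:pu} and \ref{s:pl}, with two technical lemmas deferred to the appendix.

\section{Model assumptions}\label{s:model}

Fix $d\ge2$, a point $x_0\in\R^d$, a bounded open cube $O$ centred at $x_0$, and smoothness indices $\beta_i\ge2$. We identify a vector field $V$ with a first order operator. Its adjoint in $L^2(dx)$ is $V^*=-V-\Div V$. The norms $\|\cdot\|_q$ refer to Lebesgue measure. With $\tilde a=aa^\top$, the generator of \eqref{model} is
\[
L=V_0+\sum_{j=1}^m b_jV_j+\frac12\sum_{j,k=1}^m\tilde a_{jk}V_jV_k ,
\]
and $P_t$ denotes its semigroup.

\medskip\noindent
\textbf{A1.} \emph{The fields $V_0,\dots,V_m$ are $C^\infty$. Together with their iterated brackets, they span $\R^d$ at every point. If $d=2$, the vectors $V_1(x_0),\dots,V_m(x_0)$ do not span $\R^2$.}

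\medskip\noindent
The last condition excludes only the planar elliptic case, for which we refer to \cite{AG}.

\begin{definition}
Let $\lfloor\beta_i\rfloor$ be the largest integer strictly below $\beta_i$. A function $f$ belongs to $\mathcal H(\beta,M)$ if the following holds on $O$ for each $i$. The derivatives $\partial_i^kf$, $0\le k\le\lfloor\beta_i\rfloor$, are bounded by $M$. The last of them is H\"older in the direction $i$, with exponent $\beta_i-\lfloor\beta_i\rfloor$ and constant $M$.
\end{definition}

\begin{definition}\label{class}
The class $\Sigma=\Sigma(\beta,M)$ consists of the pairs $(a,b)$ of $C^\infty$ functions, with $a$ everywhere invertible, for which \eqref{model} does not explode, has an invariant density $\pi$, and satisfies:
\begin{enumerate}
\item[(i)] $|a|,|a^{-1}|,|\nabla a|,|b|,|\nabla b|\le M$ on $O$;
\item[(ii)] $\|P_t(x,\cdot)-\pi\|_{TV}\le Me^{-t/M}$ for $x\in O$ and $t\ge0$;
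\item[(iii)] $\pi\in\mathcal H(\beta,M)$, and $\pi\ge1/M$ on $O$.
\end{enumerate}
\end{definition}

By H\"ormander's theorem \cite{Hor}, every distributional solution of $Lf-\lambda f=h$ or $L^*f=h$ with smooth $h$ is smooth. In particular $\pi$ is smooth. Our constants do not depend on derivatives of $a$, $b$ or $\pi$ beyond those controlled in Definition \ref{class}.

We now define the exponent. The \emph{letters} are the symbols $V_0,\dots,V_m,\partial_1,\dots,\partial_d$. They count as distinct even if two of them denote the same field. A \emph{bracket} is a letter or an iterated commutator of letters. It is \emph{mixed} if it contains both a letter $\partial_i$ and a letter $V_j$, $j\ge0$. A \emph{basis} is a list of $d$ brackets that are linearly independent at $x_0$.

Write $V_j=\sum_iV_j^i\partial_i$. Let $\beta_*$ be the least $\beta_i$ among the indices $i$ for which some $V_j^i$, $j\ge1$, does not vanish identically near $x_0$. For $p,s>0$ set
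\begin{equation}\label{weights}
r=\min(s,p/\beta_*),\qquad \omega(\partial_i)=p/\beta_i,\qquad \omega(V_j)=s\ \ (j\ge1),\qquad \omega(V_0)=s+r .
\end{equation}
Weights of brackets, of words in the letters and of bases are defined by addition. Let $Q(p,s)$ be the least weight of a basis, and call a basis of that weight \emph{minimal}. Put $Q(s)=Q(1,s)$, define $\nu$ and $\gamma$ by \eqref{nu}, and let $S$ be the set of maximisers in \eqref{nu}.

\begin{lemma}\label{Q}
The function $Q$ is concave and has finitely many linear pieces. Moreover $\nu>0$, and $S$ is a compact interval contained in $(0,1/2]$, possibly a single point.
\end{lemma}

\begin{proof}
The weight of each basis is concave and piecewise linear in $s$. Any element of a basis can be exchanged for some $\partial_i$. Hence the elements of a minimal basis have weight at most $\max_ip/\beta_i$, and only finitely many brackets matter when $s$ is bounded below. For small $s$, A1 shows that a minimal basis contains no letter $\partial_i$. Thus $Q(s)=Q_0s$ near $0$, where $Q_0$ is the least weight of a basis of brackets of the $V_j$ when $V_0$ counts $2$ and the others count $1$. By A1, $Q_0\ge3$. For $s\ge\max_ip/\beta_i$ the basis $(\partial_1,\dots,\partial_d)$ is minimal. So $Q$ is constant on $[1/2,\infty)$, and the claims follow.
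\end{proof}

We distinguish three cases.
\begin{itemize}
\item \emph{Regular:} $S$ is a single point.
\item \emph{Pure critical:} $S$ has positive length, and for each $s\in S$ some minimal basis (with $p=1$) has no mixed bracket.
\item \emph{Mixed critical:} all other cases.
\end{itemize}

\section{Estimator and upper bounds}\label{s:upper}

Our estimator of $\pi(x_0)$ is an occupation average,
\[
\hat\pi_{g,T}=\frac1T\int_0^Tg(X_t)\,dt,\qquad g\in C_c^\infty(O).
\]
The kernel $g$ is built in Section \ref{s:kernel}. It is in general not a product of functions of the coordinates.

\begin{theorem}\label{upper}
Assume A1. There are kernels $g_T$, depending only on $V_0,\dots,V_m$, $\beta$, $x_0$ and $T$, such that for every $M$ and all large $T$,
\[
\sup_{(a,b)\in\Sigma}\E\big[|\hat\pi_{g_T,T}-\pi(x_0)|^2\big]\le C\,T^{-\gamma}\times
\begin{cases}
1&\text{in the regular case},\\
(\log T)^{\gamma}&\text{in the pure critical case},\\
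(\log T)^{2-\gamma}&\text{in the mixed critical case}.
\end{cases}
\]
\end{theorem}

The theorem follows from a variance bound and a purely analytic construction. Define
\[
\|g\|_*=\inf\Big\{\|g_\circ\|_2+\sum_{j=0}^m\|g_j\|_2+\sum_{j=1}^m\|V_jg_0\|_2\ :\ g=g_\circ+\sum_{j=0}^mV_j^*g_j\Big\},
\]
where $g_\circ,g_0,\dots,g_m$ range over $C_c^\infty(O)$.

\begin{proposition}\label{variance}
Under A1, $\Var(\hat\pi_{g,T})\le C\|g\|_*^2/T$ for all $T\ge1$, $g\in C_c^\infty(O)$ and $(a,b)\in\Sigma$.
\end{proposition}

\begin{proposition}\label{kernel}
Assume A1 and let $\ell=\log(1/\eps)$. For every small $\eps>0$ there is $g\in C_c^\infty(O)$ such that, for all $M$ and all $f\in\mathcal H(\beta,M)$,
\[
\Big|\int gf-f(x_0)\Big|\le CM\eps\,\ell_1,\qquad \|g\|_*^2\le C\eps^{-\nu}\ell_2 .
\]
Here $(\ell_1,\ell_2)$ equals $(1,1)$ in the regular case, $(1,\ell)$ in the pure critical case and $(\ell,\ell)$ in the mixed critical case.
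\end{proposition}

\section{Lower bounds}\label{s:lower}

The minimax risk is
\[
\mathcal R_T=\inf_{\tilde\pi_T}\ \sup_{(a,b)\in\Sigma}\E\big[|\tilde\pi_T-\pi(x_0)|^2\big],
\]
where $\tilde\pi_T$ is any measurable function of $(X_t)_{0\le t\le T}$. We need two more assumptions.

\medskip\noindent
\textbf{A2.} \emph{Either $V_0$ vanishes near $x_0$, or $V_j^i(x_0)\ne0$ for some $j\ge1$ and some $i$ with $\beta_i=\beta_*$.}

\medskip\noindent
This holds at every point when $V_j=\partial_j$ for $1\le j\le m$, and at every point when $V_0=0$. For isotropic classes it holds wherever the noise does not vanish. For arbitrary fields and arbitrary $\beta$, it holds off the boundaries of the $d$ closed sets $\{V_1^i=\dots=V_m^i=0\}$, hence on an open dense set.

\medskip\noindent
\textbf{A3.} \emph{There is a smooth pair $(a^0,b^0)$, with $a^0$ invertible, for which \eqref{model} does not explode and has an invariant density $\pi_0$ that is positive on $\overline O$. For some locally bounded $\mathcal V\ge1$ with $\pi_0(\mathcal V)<\infty$ and some $C,c>0$, its semigroup satisfies}
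\[
|P^0_t(x,\cdot)-\pi_0|(\mathcal V)\le C\mathcal V(x)e^{-ct},\qquad x\in\R^d,\ t\ge0.
\]
Thus A3 asks for one geometrically ergodic model built on the given fields. Some condition of this kind is needed, since $\Sigma$ could otherwise be empty.

\begin{theorem}\label{lower}
Assume A1--A3. There is $M_0$ such that, for $M\ge M_0$ and all large $T$,
\[
\mathcal R_T\ge c\,T^{-\gamma}\ \text{ in the regular case},\qquad
\mathcal R_T\ge c\,\Big(\frac{\log T}T\Big)^{\gamma}\ \text{ in both critical cases}.
\]
\end{theorem}

The idea behind \eqref{nu} is the following. Consider a region around $x_0$ that is roughly stable under a displacement of size $\eps^{\omega(Z)}$ along each letter $Z$. Its volume is at least of order $\eps^{Q(s)}$. The density can be raised by $\eps$ on such a region at a Kullback--Leibler cost of order $T\eps^{2+Q(s)-2s}$, and $\nu$ selects the cheapest $s$.

Together, the two theorems give the exact order of $\mathcal R_T$ in the regular and pure critical cases. We do not determine the power of the logarithm in the mixed critical case. At points where A2 fails, we prove only the upper bound.

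\section{Examples}\label{s:ex}

In this section we assume A1, A3 and $M\ge M_0$.

For an elliptic diffusion, $Q(s)=\sum_i\min(s,1/\beta_i)$ and all mixed brackets vanish. With ordered $\beta_i$ we get $S=[1/\beta_3,1/\beta_2]$ and $\nu=(d-2)/\bar\beta_3$. This is \eqref{elliptic}, here for smooth coefficients and $\beta_1\ge2$.

For isotropic classes, the answer is complete for every H\"ormander system. Count $V_0$ as $2$ and the other $V_j$ as $1$. Let $q_i$ be the least integer $q$ such that the brackets of the $V_j$ of count at most $q$ span at least $i$ dimensions at $x_0$.

\begin{corollary}
Let $\beta_i=\beta$ for all $i$, and let $m_0\ge1$ be the rank of $V_1(x_0),\dots,V_m(x_0)$. Then
\[
\mathcal R_T\asymp
\begin{cases}
T^{-2\beta/(2\beta+d-2)}&\text{if }m_0\ge3,\\
(\log T/T)^{2\beta/(2\beta+d-2)}&\text{if }m_0=2,\\
T^{-2\beta/(2\beta+d-1-1/q_2)}&\text{if }m_0=1.
\end{cases}
\]
\end{corollary}

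\begin{proof}
Mixed brackets weigh more than $1/\beta$, so they never occur in a minimal basis. Hence $Q(s)=\sum_i\min(q_is,1/\beta)$. In the three cases, $S$ is $\{1/\beta\}$, $[1/(q_3\beta),1/\beta]$ and $\{1/(q_2\beta)\}$.
\end{proof}

Next consider the kinetic equation for $X=(\xi,v)\in\R^n\times\R^n$:
\begin{equation}\label{kinetic}
d\xi_t=v_t\,dt,\qquad dv_t=b(\xi_t,v_t)\,dt+a(\xi_t,v_t)\,dW_t .
\end{equation}
Here $V_0=v\cdot\nabla_\xi$ and $V_j=\partial_{v_j}$. Assumptions A1 and A2 are clear, and A3 holds with $a^0=I$ and $b^0=-\xi-v$, see \cite{MSH}. Let the smoothness be $k_1$ in each position and $k_2$ in each velocity, and let $x_0=(\xi_0,v_0)$.

\begin{corollary}
For \eqref{kinetic}, the value of $\nu$ is as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc}
&k_2\le2k_1&2k_1\le k_2\le3k_1&k_2\ge3k_1\\\hline
n=1,\ v_0=0&\frac2{3k_1}&\frac2{3k_1}&\frac2{k_2}\\
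n=1,\ v_0\ne0&\frac1{2k_1}&\frac1{k_2}&\frac1{k_2}\\
n\ge2,\ v_0=0&\frac n{k_1}+\frac{n-2}{k_2}&\frac n{k_1}+\frac{n-2}{k_2}&\frac{n-2}{k_1}+\frac{n+4}{k_2}\\
n\ge2,\ v_0\ne0&\frac n{k_1}+\frac{n-2}{k_2}&\frac{n-1}{k_1}+\frac n{k_2}&\frac{n-2}{k_1}+\frac{n+3}{k_2}
\end{array}
\]
If $n\ne2$, then $\mathcal R_T\asymp T^{-2/(2+\nu)}$. If $n=2$, the case is pure critical when $v_0=0$ and $k_2<3k_1$, and when $v_0\neq0$ and $k_2<2k_1$. It is mixed critical when $k_2>3k_1$, and regular otherwise.
\end{corollary}

\begin{proof}
Here $r=\min(s,1/k_2)$. Each velocity direction has weight $r$. Each position direction is reached by $\partial_{\xi_j}$, of weight $1/k_1$, and by $[\partial_{v_j},V_0]$ or $[V_j,V_0]$, the lighter of which has weight $s+2r$. If $v_0\ne0$, one position direction is also reached by $V_0$, of weight $s+r$. All other brackets vanish. So
\[
Q(s)=nr+(n-1)\min(1/k_1,s+2r)+\min\big(1/k_1,\ s+r+r\mathbf 1_{v_0=0}\big).
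\]
The claims follow by finding where the slope of $Q$ crosses $2$.
\end{proof}

The first two rows are the exponents of \cite{DGY}. In the last column with $n\ge2$, the usual estimator is not adequate.

\begin{proposition}\label{product}
Consider \eqref{kinetic} with $n\ge2$, $v_0=0$ and $k_2>3k_1$. Fix a bounded function $K$ supported in $[-1,1]$ with $\int K=1$. Let $g(x)=\prod_ih_i^{-1}K((x_i-x_{0,i})/h_i)$, with any bandwidths $h_i=h_i(T)\to0$. Then, for large $T$,
\[
\sup_{(a,b)\in\Sigma}\E\big[|\hat\pi_{g,T}-\pi(x_0)|^2\big]\ge c\,T^{-2/(2+\nu')},\qquad \nu'=\nu+\frac12\Big(\frac1{k_1}-\frac3{k_2}\Big)>\nu .
\]
\end{proposition}

\section{Proofs of the upper bounds}\label{s:pu}

Constants $C,c>0$ may change between lines. They never depend on $T$, on $\eps$ or on $(a,b)\in\Sigma$.

\subsection{Proof of Proposition \ref{variance}}

Let $\sigma(g)$ be the standard deviation of $\int_0^Tg(X_t)dt$. It is a seminorm, so it suffices to treat the three kinds of terms in the definition of $\|g\|_*$. Throughout, $g\in C_c^\infty(O)$.

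\smallskip\noindent
$\bullet$ \emph{We have $\sigma(g)\le C\sqrt T\|g\|_2$.} The operator $f\mapsto\mathbf 1_O\,(P_t-\pi)(\mathbf 1_Of)$ has norm at most $2$ on $L^1(\pi)$. By (ii) in Definition \ref{class}, it has norm at most $Ce^{-t/M}$ on $L^\infty$. Interpolation gives $|\mathrm{Cov}(g(X_0),g(X_t))|\le Ce^{-t/(2M)}\pi(g^2)$. We integrate in $t$ and use $\pi\le M$ on $O$.

\smallskip\noindent
$\bullet$ \emph{For $j\ge1$ we have $\sigma(V_j^*g)\le C\sqrt T\|g\|_2$.} Put $h=V_j^*g-g\,V_j\pi/\pi$. The function $V_j\pi/\pi$ is bounded on $O$, so by the first point it is enough to bound $\sigma(h)$. For every smooth $F$,
\begin{equation}\label{ibp}
\pi(hF)=\pi(g\,V_jF).
\end{equation}
There is a bounded smooth solution of $F/T-LF=h$. Indeed, solve the Dirichlet problem for $L+k^{-1}\Delta$ on the ball of radius $k$. The solutions are bounded by $T\|h\|_\infty$, by the maximum principle. A weak limit solves the equation, and it is smooth by H\"ormander's theorem.

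The local martingale $N_t=F(X_t)-F(X_0)-\int_0^tLF(X_u)du$ is bounded on $[0,T]$. Hence $\E N_T^2=T\mathcal E<\infty$, where $\mathcal E=\pi(\sum_{k,l}\tilde a_{kl}V_kF\,V_lF)$. It\^o's formula for $F^2$ and stationarity give $\mathcal E=-2\pi(FLF)$. With \eqref{ibp},
\[
\mathcal E+\frac2T\pi(F^2)=2\pi(hF)\le C\|g\|_2\,\mathcal E^{1/2}.
\]
So $\mathcal E+\pi(F^2)/T\le C\|g\|_2^2$. The claim now follows from
\[
\int_0^Th(X_t)dt=N_T+F(X_0)-F(X_T)+\frac1T\int_0^TF(X_t)dt .
\]

\noindent
$\bullet$ \emph{We have $\sigma(V_0^*g)\le C\sqrt T(\|g\|_2+\sum_{j\ge1}\|V_jg\|_2)$.} From the expression of $L$,
\[
V_0^*g=-Lg-\frac12\sum_{j,k\ge1}V_j^*(\tilde a_{jk}V_kg)+R,\qquad |R|\le C\Big(|g|+\sum_{j\ge1}|V_jg|\Big).
\]
The last two terms are covered by the previous points. It\^o's formula gives $\sigma(Lg)\le C\|g\|_2+C\sqrt T\sum_{j\ge1}\|V_jg\|_2$. \qed

\subsection{Rescaled charts}

Fix $s_1\in(0,\min S)$ with $Q_0s_1\le\nu$. From now on $(p,s)\in[1,2]\times[s_1,1]$. All letters then have weight at least some $\omega_->0$. Let $(E_1,\dots,E_d)$ be a minimal basis, with weights $w_1,\dots,w_d$. By the proof of Lemma \ref{Q}, $w_j\le1$ and only finitely many bases occur. Define local charts by
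\[
\Phi(u)=e^{u_dE_d}\circ\dots\circ e^{u_1E_1}(x_0),\qquad \Phi_\eps(u)=\Phi(\eps^{w_1}u_1,\dots,\eps^{w_d}u_d).
\]
We identify functions and differential operators near $x_0$ with their pull-backs by $\Phi_\eps$.

A family of functions is \emph{bounded} if it is bounded in $C^k(B)$ in the variable $u$, for every $k$ and every ball $B$. The bound is required for small $\eps$, uniformly in $(p,s)$ and in the minimal basis. A family of differential operators is \emph{bounded} if its orders and its coefficients are bounded. A \emph{bump} is a bounded family of functions supported in a fixed ball of the variable $u$. We will use three immediate facts.
\begin{itemize}
\item A fixed smooth function is bounded. A fixed smooth vector field is $\eps^{-1}$ times a bounded operator.
\item We have $dx=\eps^{Q(p,s)}\rho\,du$, where $\rho$ and $1/\rho$ are bounded. So the adjoint of a bounded operator is bounded, with respect to either measure.
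\item The support of a bump has Lebesgue measure at most $C\eps^{Q(p,s)}$.
\end{itemize}
For a bracket $Z$ we write $\hat Z=\eps^{\omega(Z)}Z$.

\begin{lemma}\label{charts}
\begin{enumerate}
\item[(a)] Let $\phi$ be a fixed smooth function and $\tau\le1$. If every word of weight less than $\tau$, including the empty one, annihilates $\phi$ at $x_0$, then $\eps^{-\tau}\phi$ is bounded.
\item[(b)] For every letter $Z$, the operator $\hat Z$ is bounded. So is $\eps^rV_j$ for $j\ge1$.
\item[(c)] If two bases are minimal for the same $(p,s)$, the transition maps between their rescaled charts are bounded.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{algebra}
Let $N\ge1$ and $l\ge2$. There is $N_0$ with the following property in the free associative algebra on the letters. Every word of length at least $N_0$ is a sum of terms $PZ^N$ and $PBP'$, where $P,P'$ are polynomials, $Z$ is a letter and $B$ is a bracket of length $l$.
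\end{lemma}

Both lemmas are proved in the appendix. They lead to the main tool. It says that high pure derivatives along the letters control all derivatives of sufficiently high order in the chart.

\begin{lemma}\label{ideal}
\begin{enumerate}
\item[(a)] For every $N$ there is $N_1$ such that, whenever $|\alpha|=N_1$,
\[
\partial_u^\alpha=\sum_{Z\text{ letter}}D_Z\hat Z^N+\eps D,
\]
with bounded operators $D_Z$ and $D$.
\item[(b)] Suppose the minimal basis has no mixed bracket, and list its letters $\partial_i$ first. If $E_j$ is not one of those letters, then $\partial_{u_j}=\sum_{k=0}^mD_k\hat V_k+\eps D$, with bounded operators $D_k$ and $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $l\ge\max(2,2/\omega_-)$.

(a) If $B$ is a bracket of length $l$, then $\hat B$ is $\eps$ times a bounded operator. By Lemmas \ref{charts}(b) and \ref{algebra}, every product of at least $N_0$ operators $\hat Z$ therefore has the required form. This form is preserved by multiplication on the left by a bounded function.

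The coefficient matrix of $(\hat E_1,\dots,\hat E_d)$ in the rescaled chart is bounded. Its determinant is that of $(E_1,\dots,E_d)$ in the chart $\Phi$, taken at $(\eps^{w_j}u_j)_j$, and so it tends to $1$. Hence $\partial_{u_j}=\sum_kc_{jk}\hat E_k$ with bounded $c_{jk}$. Moreover
\[
c_{jk}(u)=\eps^{w_j-w_k}C_{jk}(\eps^{w_1}u_1,\dots,\eps^{w_d}u_d)
\]
for fixed smooth functions $C_{jk}$. Thus any derivative of $c_{jk}$ of order at least $l$ is $\eps$ times a bounded function.

By induction on $|\alpha|$, the operator $\partial_u^\alpha$ is a sum of terms
\[
\Big(\prod_{i=1}^q\partial^{\alpha_i}c_{j_ik_i}\Big)\hat E_{k_1}\cdots\hat E_{k_q},\qquad q\ge1,\quad q+\sum_i|\alpha_i|=|\alpha| .
\]
Take $N_1=N_0(l+1)$. If $q\ge N_0$, the term is a combination of products of at least $N_0$ operators $\hat Z$, with bounded coefficients on the left. If $q<N_0$, then some $|\alpha_i|\ge l$, and the term is $\eps$ times a bounded operator.

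(b) At the point $\Phi(t)$, the field $\partial_{t_j}$ equals $(e^{t_dE_d})_*\cdots(e^{t_{j+1}E_{j+1}})_*E_j$. Expand this field in $(t_{j+1},\dots,t_d)$ by Taylor's formula, with a remainder of order $l$. The coefficients are multiples of iterated brackets of $E_j,\dots,E_d$, so they involve only the letters $V_k$. Now put $t_i=\eps^{w_i}u_i$. The remainder becomes $\eps$ times a bounded operator. Every other term is a monomial in $u$ times a bracket of the $\hat V_k$. Such a bracket is a polynomial in the $\hat V_k$ without constant term, which gives the claim.
\end{proof}

We also use an elementary identity. Fix a cube and a product function $\Theta$ of integral $1$, smooth and supported inside it. Integrating in one variable at a time, we can write every smooth $\phi$ supported inside the cube as
\begin{equation}\label{div}
\phi=\Big(\int\phi\Big)\Theta+\sum_i\partial_i(I_i\phi).
\end{equation}
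The operators $I_i$ are linear, keep supports inside the cube, and are continuous on $L^2$ and on each $C^k$. Iterating \eqref{div} gives
\begin{equation}\label{moments}
\phi=\sum_{|\alpha|<N_1}c_\alpha\partial^\alpha\Theta+\sum_{|\alpha|=N_1}\partial^\alpha\phi_\alpha .
\end{equation}
Testing against monomials shows that the $c_\alpha$ are linear functions of the moments of $\phi$ of order less than $N_1$.

\subsection{Proof of Proposition \ref{kernel}}\label{s:kernel}

\noindent$\bullet$ \emph{A path of scales.}
By Lemma \ref{Q}, $Q(s)-2s\le\nu-2c\dist(s,S)$ for some $c\in(0,1]$. For $s\in[s_1,1]$ put
\[
p(s)=1+\frac cd\dist(s,S)\in[1,2].
\]
For $p\ge1$ we have $Q(p,s)\le pQ(s)$, and $Q(s)\le d$. Therefore
\begin{equation}\label{slack}
Q(p(s),s)-2s\le\nu-c\dist(s,S).
\end{equation}

Cut $[s_1,1]$ into finitely many closed intervals, with the endpoints of $S$ among the cuts, so that on each interval one basis is minimal for $(p(s),s)$. This is possible because all weights are piecewise linear in $s$. In the pure critical case, use on the intervals inside $S$ bases as in Lemma \ref{ideal}(b). Subdivide each interval evenly, with mesh between $1/(2\ell)$ and $1/\ell$.

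We obtain a sequence of triples $(p_k,s^k,\text{basis})$, $0\le k\le k_\eps$, with $p_k=p(s^k)$. We start it at $s^0=1$ with the minimal basis $(\partial_1,\dots,\partial_d)$, and end it at $s^{k_\eps}=s_1$. Each step $k\to k+1$ is of one of two types:
\begin{itemize}
\item[(I)] the basis is kept, and $s$ moves by one mesh;
\item[(II)] $s$ is kept, and the minimal basis is changed.
\end{itemize}
The number of steps of type (II) is bounded. Write $Q_k=Q(p_k,s^k)$, and let $r_k$ and $\Phi_\eps^k$ be the corresponding value of $r$ and rescaled chart.

\smallskip\noindent$\bullet$ \emph{One kernel for each scale.}
Fix an integer $N>\max_i\beta_i$. Take $N_1$ from Lemma \ref{ideal}(a), and an integer $N_2\ge\max(N,N_1,(N_1+1)/\omega_-)$. Let $\mathbb K(u)=\prod_iK(u_i)$, where $K\in C_c^\infty(\R)$ has integral $1$ and vanishing moments of orders $1,\dots,N_2$. Define $\varphi_k$ by
\[
\int\varphi_kf\,dx=\int\mathbb K(u)f(\Phi^k_\eps(u))\,du\qquad\text{for all }f .
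\]
Then $\eps^{Q_k}\varphi_k$ is a bump in the $k$-th chart. The first function, $\varphi_0$, is an ordinary product kernel with bandwidths $\eps^{p_0/\beta_i}$. So the usual bias bound gives
\begin{equation}\label{bias0}
\Big|\int\varphi_0f-f(x_0)\Big|\le CM\eps,\qquad f\in\mathcal H(\beta,M).
\end{equation}
For the last one, $Q(p,s)\le Q_0s$ and the choice of $s_1$ give
\begin{equation}\label{last}
\|\varphi_{k_\eps}\|_2^2\le C\eps^{-\nu}.
\end{equation}

\noindent$\bullet$ \emph{The difference of two consecutive kernels.}
Write $\int(\varphi_k-\varphi_{k+1})f\,dx=\int\phi(u)f(\Phi^k_\eps(u))\,du$. We claim that $\phi$ is a bump whose moments of order less than $N_1$ are $O(\eps)$.

In a step of type (I), the weights change by $O(1/\ell)$. So $\phi$ is the difference between $\mathbb K$ and a coordinatewise dilate of $\mathbb K$ of integral $1$, with dilation factors in $[1/C,C]$. The moments in question vanish.

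In a step of type (II), $\phi$ is a bump by Lemma \ref{charts}(c). For a fixed smooth $f$, Taylor's formula gives $\int\varphi_{k'}f=f(x_0)+O(\eps^{N_2\omega_-})$ for every $k'$. The monomial $u^\alpha$ is $\eps^{-w\cdot\alpha}$ times a fixed smooth function, and $w\cdot\alpha\le N_1$. So the moments are $O(\eps^{N_2\omega_--N_1})=O(\eps)$.

By \eqref{moments}, $\phi=\sum_{|\alpha|=N_1}\partial^\alpha\phi_\alpha+\eps\phi'$ with bumps $\phi_\alpha$ and $\phi'$. We move the derivatives onto $f$, apply Lemma \ref{ideal}(a), and move the operators back. This yields bumps $\psi_Z$ and $\psi$ with
\[
\varphi_k-\varphi_{k+1}=\eps^{-Q_k}\Big(\sum_{Z\text{ letter}}(\hat Z^*)^N\psi_Z+\eps\psi\Big).
\]
Let $H_k$ be the contribution of the letters $\partial_i$. For the letters $V_j$, we absorb $N-1$ of the $N$ factors into the bump. Since $s^k\le1$, we obtain
\begin{equation}\label{split}
\varphi_k-\varphi_{k+1}=H_k+\eps^{s^k-Q_k}\Big(\psi_{k,\circ}+\eps^{r_k}V_0^*\psi_{k,0}+\sum_{j=1}^mV_j^*\psi_{k,j}\Big),
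\end{equation}
where all the $\psi_{k,\cdot}$ are bumps in the $k$-th chart.

In the pure critical case, we can take $H_k=0$ for the steps of type (I) inside $S$. Indeed, $p=1$ there, so the letters $\partial_i$ keep their weights and only the other coordinates $u_j$ are dilated. Changing one factor of $\mathbb K$ at a time gives $\phi=\sum_j\partial_{u_j}\phi_j$, where the $\phi_j$ are bumps and $j$ runs over those other coordinates. Lemma \ref{ideal}(b) then gives \eqref{split} with $H_k=0$.

The kernel is
\[
g=\varphi_0-\sum_kH_k=\varphi_{k_\eps}+\sum_k(\varphi_k-\varphi_{k+1}-H_k).
\]
We use the first expression for the bias and the second for $\|g\|_*$.

\smallskip\noindent$\bullet$ \emph{The bias.}
Let $f\in\mathcal H(\beta,M)$. Fix $i$ and $k$, and put $h=\eps^{p_k/\beta_i}$. Let $f'$ be the convolution of $f$ with $K(\cdot/h)/h$ in the direction $i$. Near $x_0$, both $|f-f'|$ and $|h^N\partial_i^Nf'|$ are at most $CMh^{\beta_i}$. For a bump $\psi$, both $\psi$ and $(h\partial_i)^N\psi$ have $L^1$ norm at most $C\eps^{Q_k}$. Integrating by parts against $f'$ only, we get
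\[
\Big|\int H_kf\Big|\le CM\eps^{p_k}=CM\eps\,e^{-(c/d)\,\ell\dist(s^k,S)} .
\]
The sum over the $k$ with $s^k\notin S$ is geometric, hence at most $CM\eps$. The number of $k$ with $s^k\in S$ and $H_k\ne0$ is at most $C\ell_1$. With \eqref{bias0}, this proves the bias bound.

\smallskip\noindent$\bullet$ \emph{The norm.}
By Lemma \ref{charts}(b), $\eps^{r_k}V_j\psi_{k,0}$ is a bump. So every function that the last term of \eqref{split} contributes to the definition of $\|g\|_*$ is dominated by
\[
F_k=C\eps^{s^k-Q_k}\mathbf 1_{A_k},\qquad\text{where }|A_k|\le C\eps^{Q_k}.
\]
By \eqref{slack}, $\|F_k\|_2^2\le C\eps^{-\nu}e^{-c\ell\dist(s^k,S)}$. Hence the indices with $s^k\notin S$ contribute at most $C\eps^{-\nu/2}$ to $\|g\|_*$. If $s^k,s^{k'}\in S$, then $Q_k=\nu+2s^k$ and $Q_{k'}=\nu+2s^{k'}$, so
\[
\int F_kF_{k'}\le C\eps^{s^k+s^{k'}-\min(Q_k,Q_{k'})}=C\eps^{-\nu}e^{-\ell|s^k-s^{k'}|}.
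\]
Summing gives $\|\sum_{s^k\in S}F_k\|_2^2\le C\eps^{-\nu}\ell_2$. Together with \eqref{last}, this completes the proof. \qed

\subsection{Proof of Theorem \ref{upper}}

By Propositions \ref{variance} and \ref{kernel}, the risk is at most $C(\eps^2\ell_1^2+\eps^{-\nu}\ell_2/T)$. We take $\eps^{2+\nu}$ equal to $1/T$ in the regular case, to $(\log T)/T$ in the pure critical case, and to $1/(T\log T)$ in the mixed critical case. \qed

\section{Proofs of the lower bounds}\label{s:pl}

\subsection{From a density to a drift}

Let $L_0$ be the generator of the model in A3. Suppose that $f,G_1,\dots,G_m\in C_c^\infty(O)$ satisfy
\begin{equation}\label{constraint}
V_0^*f=\sum_{j=1}^mV_j^*G_j .
\end{equation}
Define $J=(J_1,\dots,J_m)$, a new drift and a new density by
\begin{equation}\label{J}
J_j=G_j+b^0_jf+\frac12\sum_{k=1}^mV_k^*(\tilde a^0_{kj}f),\qquad b^1=b^0-\frac J{\pi_0+f},\qquad \pi_1=\frac{\pi_0+f}{1+\int f}.
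\end{equation}

\begin{lemma}\label{perturb}
There are $\kappa>0$ and $M_0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\|f\|_\infty\le\kappa$, then $\pi_1$ is invariant for $(a^0,b^1)$. The Kullback--Leibler divergence of the corresponding stationary law on $[0,T]$ from that of $(a^0,b^0)$ is at most $C(\|f\|_2^2+T\|J\|_2^2)$.
\item[(b)] If also $f\in\mathcal H(\beta,\kappa)$ and $\|J\|_{C^1}\le\kappa$, then $(a^0,b^1)\in\Sigma(\beta,M)$ for $M\ge M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{constraint}, $L_0^*f=\sum_jV_j^*J_j$. Hence the new generator $L_1$ satisfies $L_1^*(\pi_0+f)=0$. The function $(a^0)^{-1}(b^1-b^0)$ is bounded, so by Girsanov's theorem the new equation does not explode. Its martingale problem is thus well posed. For a well posed martingale problem, a probability measure that annihilates $L_1C_c^\infty$ is invariant, by Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. By Girsanov's formula, the divergence is at most
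\[
\int\frac{(\pi_1-\pi_0)^2}{\pi_0}+\frac T2\int|(a^0)^{-1}(b^1-b^0)|^2\pi_1 ,
\]
which gives the bound.

(b) Conditions (i) and (iii) of Definition \ref{class} hold for large $M_0$, since $\pi_0$ is smooth and positive on $\overline O$. For (ii), put $\|\mu\|=|\mu|(\sqrt{\mathcal V})$. By A3 and the Cauchy--Schwarz inequality,
\[
\|P^0_t(x,\cdot)-\pi_0\|\le C\sqrt{\mathcal V(x)}\,e^{-ct/2}.
\]
Choose $t_0$ such that $\|\mu P^0_{t_0}\|\le\|\mu\|/4$ for all signed measures $\mu$ of total mass $0$. Let $\Lambda$ be the Girsanov density on $[0,t_0]$. For small $\kappa$,
\[
\|P^1_{t_0}(x,\cdot)-P^0_{t_0}(x,\cdot)\|\le\big(\E_x|\Lambda-1|^2\big)^{1/2}\big(P^0_{t_0}\mathcal V(x)\big)^{1/2}\le C\kappa\sqrt{\mathcal V(x)}\le\tfrac14\sqrt{\mathcal V(x)} .
\]
So $\|\mu P^1_{t_0}\|\le\|\mu\|/2$ for all such $\mu$. We iterate this with $\mu=\delta_x-\pi_1$, whose norm is bounded for $x\in O$. Since the total variation distance to $\pi_1$ does not increase with time, (ii) follows.
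\end{proof}

\subsection{Proof of Theorem \ref{lower}}

\noindent$\bullet$ \emph{Bumps that satisfy the constraint.}
Let $p=1$ and $s\in S$. We claim that there are bumps $\psi,\psi_1,\dots,\psi_m$ with
\begin{equation}\label{bump}
\psi(x_0)=1+O(\eps),\qquad V_0^*\psi=\eps^{-s}\sum_{j=1}^mV_j^*\psi_j .
\end{equation}
Let $\chi$ be a bump with $\chi(x_0)=1$. If $V_0$ vanishes near $x_0$, we take $\psi=\chi$ and $\psi_j=0$.

Otherwise, by A2, we may assume $V_1^i(x_0)\ne0$ with $\beta_i=\beta_*$. Put $\phi(x)=(x_i-x_{0,i})/V_1^i(x_0)$. A word of weight less than $r$ contains only letters $\partial_k$ with $k\ne i$. So $\eps^{-r}\phi$ is bounded, by Lemma \ref{charts}(a). Let $V=\eps^rV_1$, which is bounded by Lemma \ref{charts}(b). For an integer $N$ to be chosen, put
\[
\zeta=\frac{(-1)^N}{N!}(\eps^{-r}\phi)^N\chi,\qquad \psi^\circ=(V^*)^N\zeta .
\]
These are bumps. Since $\phi(x_0)=0$ and $V_1\phi(x_0)=1$, we have $\psi^\circ(x_0)=1$. Commuting the operators gives
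\[
V_0^*\psi^\circ=\sum_{k=0}^N\binom Nk(V^*)^{N-k}\big(\ad_V^kV_0\big)^*\zeta .
\]
The operator $\eps^{s+r}\ad_V^kV_0$ is bounded. So each term with $k<N$ is $\eps^{-s}V_1^*$ applied to a bump.

The term $k=N$ is $\eps^{Nr}R^*\zeta$, where $R=\ad_{V_1}^NV_0$ is a fixed smooth field. By A1, near $x_0$ we can write $R=\sum_Bc_BB$ with smooth $c_B$. Here $B$ runs over brackets of $V_0,\dots,V_m$ of length at most $l$, and $l$ does not depend on $N$. Therefore
\[
R^*\zeta=\sum_BB^*(c_B\zeta)=\sum_{j=0}^mV_j^*D_j\zeta,
\]
where the $D_j$ are fixed differential operators of order less than $l$. Each $\eps^lD_j\zeta$ is a bump. Choose $N$ such that $Nr\ge l+1$ for all $s\in S$. Then $\psi=\psi^\circ-\eps^{Nr}D_0\zeta$ satisfies \eqref{bump}.

\smallskip\noindent$\bullet$ \emph{The two hypotheses.}
Choose points $s^1,\dots,s^{n_\eps}$ in $S$ with spacing $1/\ell$, where $\ell=\log(1/\eps)$. We take $n_\eps=1$ in the regular case, and $n_\eps\asymp\ell$ in the critical cases. Let $\psi^k$ satisfy \eqref{bump} for $s=s^k$. For a small constant $\eta>0$, put
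\[
f=\frac{\eta\eps}{n_\eps}\sum_k\psi^k .
\]
By linearity \eqref{constraint} holds, and \eqref{J} gives
\[
J=\frac{\eta\eps}{n_\eps}\sum_k\eps^{-s^k}\tilde\psi^k ,
\]
where the $\tilde\psi^k$ are vectors of bumps.

By Lemma \ref{charts}(b), $|\partial_i^qf|\le C_q\eta\,\eps^{1-q/\beta_i}$ for every $q$. Interpolating between $q=\lfloor\beta_i\rfloor$ and $q=\lfloor\beta_i\rfloor+1$ gives $f\in\mathcal H(\beta,C\eta)$. In the same way $\|J\|_{C^1}\le C\eta$, because $s^k\le1/2$ and $1/\beta_i\le1/2$. For small $\eta$, Lemma \ref{perturb} shows that $(a^0,b^0)$ and $(a^0,b^1)$ both belong to $\Sigma$.

\smallskip\noindent$\bullet$ \emph{Calibration.}
The supports of $\psi^k$ and $\tilde\psi^k$ have measure at most $C\eps^{\nu+2s^k}$. Hence $\int f=o(\eps)$, and $|\pi_1(x_0)-\pi_0(x_0)|\ge\eta\eps/2$ for small $\eps$. Also
\[
\|J\|_2^2\le\frac{C\eps^2}{n_\eps^2}\sum_{k,k'}\eps^{-s^k-s^{k'}}\eps^{\nu+2\max(s^k,s^{k'})}
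=\frac{C\eps^{2+\nu}}{n_\eps^2}\sum_{k,k'}e^{-|k-k'|}\le\frac{C\eps^{2+\nu}}{n_\eps}.
\]
Take $\eps^{2+\nu}=1/T$ in the regular case and $\eps^{2+\nu}=(\log T)/T$ in the critical cases. By Lemma \ref{perturb}(a), the divergence between the two hypotheses stays bounded. The two-point bound \cite[Theorem 2.2]{Ts} gives $\mathcal R_T\ge c\eps^2$, as claimed. \qed

\subsection{Proof of Proposition \ref{product}}

We may take $x_0=0$. Put $\eps=\max_ih_i^{\beta_i}$, and let $i$ attain this maximum.

\smallskip\noindent$\bullet$ \emph{The bias.}
Choose $\phi\in C_c^\infty(\R)$ with $\int K\phi\ne\phi(0)$. Since $n\ge2$, there is a velocity coordinate $v_l$ other than $x_i$. Choose $\Theta\in C_c^\infty(O)$, equal to $1$ near $0$, with $\int\Theta\,dv_l=\int v_l\Theta\,dv_l=0$. Put $f=\eta\eps\,\phi(x_i/h_i)\Theta(x)$.

The integral of $V_0^*f=-v\cdot\nabla_\xi f$ in $v_l$ vanishes. So \eqref{constraint} holds, with $-G_l$ its primitive in $v_l$ and the other $G_j$ equal to zero. Since $\beta_i\ge2$, we have $f\in\mathcal H(\beta,C\eta)$ and $\|J\|_{C^1}\le C\eta$. By Lemma \ref{perturb}, $\pi_1=\pi_0+f$ comes from a model in $\Sigma$ when $\eta$ is small. For large $T$, the biases under $\pi_1$ and $\pi_0$ differ by $\eta\eps(\int K\phi-\phi(0))$. So the maximal risk is at least $c\eps^2$.

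\smallskip\noindent$\bullet$ \emph{The variance.}
Put $h_\xi=\eps^{1/k_1}$, $h_v=\eps^{1/k_2}$ and $R=h_\xi^{1/2}h_v^{3/2}$. Since $k_2>3k_1$, we have $R\ge h_\xi$. Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,n^2]$, and now set
\[
f=\chi\Big(\frac{|v|^2}{h_v^2}\Big)\,\chi\Big(\frac{|\xi|^2}{R^2}\Big)\,\chi\Big(\frac{|\xi\wedge v|^2}{h_\xi^2h_v^2}\Big).
\]
Then $f=1$ on the support of $g$. For fixed $v$, the $\xi$-section of the support of $f$ lies in a cylinder of length $CR$ and radius $Ch_\xi h_v/|v|$. So this support has measure at most $CRh_\xi^{n-1}h_v^n$.

We have $|\nabla_vf|\le CR/(h_\xi h_v)$. Since $V_0$ annihilates $\xi\wedge v$, we also have $|V_0f|\le Ch_v/R$. The function $V_0f$ is odd in $v$. Applying \eqref{div} in the variable $v$, on a cube of side $Ch_v$, therefore gives \eqref{constraint} with $\|G\|_2\le Ch_v\|V_0f\|_2$. Hence
\[
\|f\|_2^2+\|J\|_2^2\le CRh_\xi^{n-1}h_v^n\Big(\frac{R^2}{h_\xi^2h_v^2}+\frac{h_v^4}{R^2}\Big)\le Ch_\xi^{n-3/2}h_v^{n+5/2}=C\eps^{\nu'} .
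\]

Apply Lemma \ref{perturb}(a) to $(\theta f,\theta G)$ for $\theta$ near $0$. The likelihood ratio of the stationary law of $(X,Y)$ is differentiable in $L^2$ at $\theta=0$. The Fisher information is at most $C(\|f\|_2^2+T\|J\|_2^2)\le CT\eps^{\nu'}$. The mean of $\hat\pi_{g,T}$ has derivative $\int gf-\pi_0(g)\int f=1+o(1)$. By the Cram\'er--Rao inequality, its variance under $(a^0,b^0)$ is at least $c\eps^{-\nu'}/T$.

The maximal risk is thus at least $c\max(\eps^2,\eps^{-\nu'}/T)\ge cT^{-2/(2+\nu')}$. \qed

\appendix
\section{Appendix: proofs of the technical lemmas}

\subsection{Proof of Lemma \ref{charts}}

This is the construction of privileged coordinates \cite{BS,Bel}, with real weights. Say that a smooth function $\phi$ has \emph{order at least $\tau$} if every word of weight less than $\tau$ annihilates it at $x_0$. This notion does not depend on a basis. We claim that it is equivalent to
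\begin{equation}\label{order}
\partial^\alpha(\phi\circ\Phi)(0)=0\qquad\text{whenever }w\cdot\alpha<\tau .
\end{equation}
We have $\partial^\alpha(\phi\circ\Phi)(0)=E_1^{\alpha_1}\cdots E_d^{\alpha_d}\phi(x_0)$, so order at least $\tau$ implies \eqref{order}.

Conversely, assume \eqref{order}. We show by induction on $k$ that $B_1\cdots B_k\phi(x_0)=0$ for all brackets $B_1,\dots,B_k$ of total weight less than $\tau$. The case $k=0$ is the case $\alpha=0$ of \eqref{order}. Exchanging two adjacent factors changes the product by a product of $k-1$ brackets with the same total weight. By the induction hypothesis, the value at $x_0$ thus does not depend on the order of the factors.

By minimality of the basis, $B_1(x_0)$ is a combination of those $E_j(x_0)$ with $w_j\le\omega(B_1)$; otherwise an exchange would lower the weight. Since we evaluate at $x_0$, the leftmost factor may be replaced by this combination. We bring each factor to the left in turn, replace it, and finally sort the factors. The result is a combination of the quantities in \eqref{order}, so it vanishes.

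Part (a) follows from \eqref{order} and Taylor's formula for $\phi\circ\Phi$. The bounds are uniform, because $w_j\ge\omega_-$ and there are finitely many charts.

Let $\Psi_j$ be the $j$-th component of $\Phi^{-1}$. It satisfies \eqref{order} with $\tau=w_j$, so it has order at least $w_j$. Hence $Z\Psi_j$ has order at least $w_j-\omega(Z)$ for each letter $Z$. The $j$-th coefficient of $\hat Z$ in the rescaled chart is $\eps^{\omega(Z)-w_j}Z\Psi_j$, which is bounded by (a). If $r=s$, then $\eps^rV_j=\hat V_j$. Otherwise $r=p/\beta_*$, and near $x_0$
\[
\eps^rV_j=\sum_{i:\,\beta_i\ge\beta_*}\eps^{p/\beta_*-p/\beta_i}\,V_j^i\,\hat\partial_i ,
\]
which is bounded. This proves (b).

For (c), the components of the transition map are the functions $\eps^{-w_j}\Psi_j$ of one chart, read in the other chart. They are bounded by (a). \qed

\subsection{Proof of Lemma \ref{algebra}}

Let $\mathfrak g$ be the quotient of the free Lie algebra on the letters by the brackets of length at least $l$. It is nilpotent and finite dimensional. Its enveloping algebra $\mathcal U$ is the quotient of the free associative algebra by the two-sided ideal generated by the brackets of length $l$. The left module
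\[
\mathcal M=\mathcal U\Big/\sum_{Z\text{ letter}}\mathcal U Z^N
\]
is graded by the length of words. It is therefore enough to show that $\mathcal M$ is finite dimensional.

Let $e$ be the class of $1$ in $\mathcal M$. For a letter $Z$ and $P\in\mathcal U$,
\[
Z^kPe=\sum_{j=0}^k\binom kj(\ad_Z^jP)\,Z^{k-j}e .
\]
This vanishes for large $k$, because $\ad_Z$ is locally nilpotent on $\mathcal U$ and $Z^Ne=0$. So each letter acts locally nilpotently on $\mathcal M$, and $e^{tZ}$ is a well defined linear automorphism of $\mathcal M$.

Let $\mathfrak h$ be the linear span of the elements of $\mathfrak g$ that act locally nilpotently. If $B$ is such an element, so is $e^{t\ad_Z}B$, which acts as $e^{tZ}Be^{-tZ}$. Differentiating at $t=0$ shows that $\mathfrak h$ is stable under each $\ad_Z$. It contains the letters, so $\mathfrak h=\mathfrak g$.

Thus $\mathfrak g$ has a linear basis $B_1,\dots,B_q$ of elements acting locally nilpotently. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal M=\R[B_1]\cdots\R[B_q]\,e$. Each factor $\R[B_i]$ sends a finite dimensional subspace to a finite dimensional subspace. Hence $\mathcal M$ is finite dimensional. \qed

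\end{document}
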